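# A conservation-law proof of the boundary correlation formula for the Z-invariant Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham-Mariotti, extending Galashin's theorem for the critical model, showed that the boundary spin correlations of the Z-invariant Ising model are encoded by the linear span of an explicit curve. We give a direct proof. The coordinates of the curve, multiplied by boundary correlations, are the boundary values of a flow along the train tracks. The flow is conserved at each crossing, and the formula follows because total inflow equals total outflow. The proof uses only spin reversal and standard identities for Jacobi functions. The same flow also handles alternating regions.

## 1. The theorem

### Setting

We use the setting of [PM] and write $[N]=\{1,\dots,N\}$.

A *region* consists of a fixed-point-free involution $\tau$ of $[2n]$ and real numbers $\alpha_1,\dots,\alpha_{2n}$ such that

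- $\alpha_{\tau(p)}=\alpha_p+\pi/2$ whenever $p<\tau(p)$;
- $\alpha_p<\alpha_q<\alpha_{\tau(p)}<\alpha_{\tau(q)}$ whenever $p<q<\tau(p)<\tau(q)$.

Put $v_p=\exp(2\sqrt{-1}\,\alpha_p)$ and $I=\{a\in[2n]:a<\tau(a)\}$. The region is *alternating* if $v_p=-v_q=v_r=-v_s$ for some $p<q<r<s$ in $[2n]$.

Place points $d_1,\dots,d_{2n}$ counterclockwise on the boundary of a disc. An *arrangement* consists of $n$ simple curves in the disc, called *tracks*, joining $d_a$ to $d_{\tau(a)}$ for $a\in I$. Two tracks are disjoint or meet in a single interior crossing, and no three meet at a point. The main example is the family of train tracks of a rhombus tiling of a polygon with sides $v_1,\dots,v_{2n}$.

Extend the indices to $\mathbb Z$ by $d_{p+2n}=d_p$ and $\alpha_{p+2n}=\alpha_p+\pi$. Let $\bar p$ be the least integer greater than $p$ such that $d_{\bar p}$ is the other end of the track at $d_p$. Then
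$$\alpha_{\bar p}=\alpha_p+\pi/2\qquad(p\in\mathbb Z).$$
Write $T_p$ for this track, traversed from $d_p$ to $d_{\bar p}$. The right side of a simple path from $d_p$ to $d_q$ is the side containing the counterclockwise arc from $d_p$ to $d_q$.

The tracks cut the disc into faces. Let $f_r$ be the face along the arc from $d_r$ to $d_{r+1}$. Colour the faces black and white in checkerboard fashion, with $f_r$ black for odd $r$. Put $b_j=f_{2j-1}$. The faces $b_j$ need not be distinct.

Fix $k^2\in(-\infty,1)$ and put $k'=\sqrt{1-k^2}$. Throughout, $\operatorname{sn}u$, $\operatorname{cn}u$ and $\operatorname{dn}u$ denote the Jacobi functions of modulus $k$ evaluated at $2K(k)u/\pi$.

Each crossing $e$ is regarded as an edge joining its two black faces. Label the ends of the two tracks through $e$ by integers
$$p_1<p_2<p_3=\bar p_1<p_4=\bar p_2, \tag{1}$$
chosen so that the face at $e$ between the half-tracks to $d_{p_1}$ and $d_{p_2}$ is white. Baxter's coupling constant $\beta_e$ is given by
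$$e^{2\beta_e}=\frac{1+\operatorname{sn}\theta_e}{\operatorname{cn}\theta_e},\qquad \theta_e=\alpha_{p_2}-\alpha_{p_1}\in(0,\pi/2).$$
In a rhombus tiling, $\theta_e$ is the half-angle of the rhombus at a black vertex.

The Ising model assigns spins $\sigma_b=\pm1$ to the black faces with weight $\prod_e\exp(\beta_e\sigma_e)$, where $\sigma_e$ is the product of the two spins at $e$. Write $\langle\cdot\rangle$ for expectation, and let $M=(m_{ij})$ with $m_{ij}=\langle\sigma_{b_i}\sigma_{b_j}\rangle$. Following [GP], let $\phi(M)\subset\mathbb R^{2n}$ be the row span of the $n\times2n$ matrix $\tilde M$ with entries
$$\tilde m_{i,2i-1}=\tilde m_{i,2i}=1,\qquad \tilde m_{i,2j-1}=-\tilde m_{i,2j}=(-1)^{i+j+\mathbf 1_{i<j}}\,m_{ij}\quad(j\ne i).$$

Finally, for $t\in\mathbb R$ put $u_p=t-\alpha_p$. For $p\in[2n]$, let $J_p$ be the set of $j\in[2n]$ such that $p,j,\tau(j)$ are distinct and in counterclockwise order. The curve $\gamma:\mathbb R\to\mathbb R^{2n}$ has coordinates
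$$\gamma_p(t)=(-1)^{|J_p\cap[p]|}\,\Pi_p\prod_{j\in J_p}\operatorname{sn}u_j,\qquad \Pi_p=\prod_{j=1}^{2\lfloor p/2\rfloor}\frac{\operatorname{dn}u_j}{\sqrt{k'}}.$$

**Theorem 1.** *For every region and every arrangement, $\gamma(t)\in\phi(M)$ for all $t\in\mathbb R$. If the region is non-alternating, then $\operatorname{span}\{\gamma(t):t\in\mathbb R\}$ has dimension $n$ and equals $\phi(M)$.*

The second sentence is the main theorem of [PM].

### Previous work

Galashin [G1] proved the theorem for $k=0$ and later extended that case to critical dimer models [G2]. For general $k$, the only proof I know is Pham-Mariotti's. It follows Galashin's induction on the number of crossings and needs:

1. Baxter's star–triangle invariance [B], and the fact that star–triangle moves connect all arrangements of a region;
2. the Galashin–Pylyavskyy theorem describing how $\phi(M)$ changes when a boundary crossing is removed [GP, Theorem 3.22];
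3. a matching recursion for $\gamma$, checked in four cases using both $k$ and the dual modulus;
4. a separate induction for regions without crossings;
5. a further reduction for regions that have crossings but no removable boundary crossing.

Alternating regions are then treated by a limiting argument with divided differences.

### What is new

The contribution of this paper is the proof, which uses none of these five steps. We work on one fixed arrangement, identify $\gamma$ with the boundary values of a discrete exponential, and sum one local identity over the crossings. Z-invariance of $M$ comes out as a consequence.

The local ingredients are known. Products of a spin and a disorder variable are the fermions of Kadanoff and Ceva [KC]; see also [M]. The function $E$ below is, up to normalization, the massive exponential of Boutillier, de Tilière and Raschel [BdTR1, BdTR2]. Chelkak, Izyurov and Mahfouf [CIM] pair fermions with kernels built from these exponentials in a discrete Cauchy formula, and related off-critical conserved currents appear in [IW]. Lemma 2 is a conservation law of this kind, and we prove it in full. Summing such a law to obtain a boundary identity is also a familiar device; see for example [DCS]. We run the disorder lines along the tracks, which fixes their signs without double covers or winding numbers.

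## 2. Two elementary identities

### The addition theorem

We use the following standard facts [AS, Chapter 16; see §16.10 for $k^2<0$]. On $\mathbb R$ the three Jacobi functions are analytic, and $\operatorname{dn}>0$. The real zeros of $\operatorname{sn}$ and $\operatorname{cn}$ are simple and lie at $\pi\mathbb Z$ and $\pi/2+\pi\mathbb Z$ respectively. Both functions change sign under a shift by $\pi$, and
$$\operatorname{sn}(u-\tfrac\pi2)=-\frac{\operatorname{cn}u}{\operatorname{dn}u},\qquad \operatorname{cn}(u-\tfrac\pi2)=k'\,\frac{\operatorname{sn}u}{\operatorname{dn}u}. \tag{2}$$

Let $e$ be a crossing, and let $u,u'$ be real numbers with $u-u'=\theta_e$. Put $s=\operatorname{sn}\theta_e$, $c=\operatorname{cn}\theta_e$ and
$$A=\operatorname{sn}u\operatorname{dn}u',\qquad A'=\operatorname{sn}u'\operatorname{dn}u,\qquad C=\operatorname{cn}u,\qquad C'=\operatorname{cn}u'.$$
With $\Delta=1-k^2\operatorname{sn}^2u\operatorname{sn}^2u'>0$, the addition theorem reads
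$$\Delta s=AC'-A'C,\qquad \Delta c=AA'+CC'.$$
The relations $\operatorname{cn}^2=1-\operatorname{sn}^2$ and $\operatorname{dn}^2=1-k^2\operatorname{sn}^2$ give $\Delta=A^2+C^2=A'^2+C'^2$. Hence
$$sC'+cA'=A,\qquad sA+cC=C'.$$

Define the *disorder variable* $\mu_e=\exp(-2\beta_e\sigma_e)$. Since $e^{\pm2\beta_e}=(1\pm s)/c$, we have $\mu_e=(1-s\sigma_e)/c$. If $e$ joins $b$ and $b'$, multiplying out therefore gives
$$(A\sigma_b+C'\sigma_{b'})\,\mu_e=A'\sigma_b+C\sigma_{b'}. \tag{3}$$

### Spin reversal

Fix $i\in[n]$. Write $\sigma_*=\sigma_{b_i}$ and
$$\varepsilon_p=(-1)^{\lfloor(p-2i)/(2n)\rfloor}\qquad(p\in\mathbb Z).$$
This sign changes exactly when $d_p$ moves across the arc from $d_{2i-1}$ to $d_{2i}$. For a set $D$ of crossings, put $\mu_D=\prod_{e\in D}\mu_e$. Multiplying the Ising weight by $\mu_D$ negates the couplings on $D$.

Let $p<q<p+2n$, and take a simple path along tracks from $d_p$ to $d_q$. Let $U$ be the set of black faces on its right, and let $\partial U$ be the set of edges with exactly one end in $U$. Every crossing where the path goes straight belongs to $\partial U$, and no crossing off the path does.

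For any set $D$ of crossings and any black face $b\notin U$,
$$\varepsilon_q\langle\sigma_*\sigma_b\,\mu_D\rangle=\varepsilon_p\langle\sigma_*\sigma_b\,\mu_{D\triangle\partial U}\rangle. \tag{4}$$
To see this, reverse the spins in $U$ in the sum over configurations. The set of negated couplings changes from $D$ to the symmetric difference $D\triangle\partial U$. The spin $\sigma_b$ is unchanged. The spin $\sigma_*$ changes sign exactly when $b_i\in U$, that is, when $\varepsilon_q=-\varepsilon_p$.

## 3. The flow

Keep $i$ fixed, and take $t$ such that no $u_p$ lies in $\frac\pi2\mathbb Z$. Choose $\kappa\in\mathbb C$ with $\kappa^2=-1/k'$. For a face $f$, define
$$E(f)=\prod_{a\in I}\begin{cases}\operatorname{sn}u_a&\text{if $f$ lies to the left of }T_a,\\ \kappa\operatorname{cn}u_a&\text{if $f$ lies to the right of }T_a.\end{cases}$$
For every $p\in\mathbb Z$,
$$\text{a step across $T_p$ from left to right multiplies $E$ by }\ \kappa\,\frac{\operatorname{cn}u_p}{\operatorname{sn}u_p}. \tag{5}$$
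For $p\in I$ this is the definition. The multiplier is unchanged under $p\mapsto p+2n$. Replacing $p$ by $\bar p$ exchanges left and right and, by (2), inverts the multiplier. This proves (5).

The crossings cut the tracks into *segments*. A segment $x$ separates a black face $b(x)$ from a white face $w(x)$. Orient $x$ so that $b(x)$ is on its right. Starting from the middle of $x$, walk backwards and follow the track all the way to the boundary. Let $d_p$ be the point reached and $D(x)$ the set of crossings passed. Define
$$F(x)=\frac{E(w(x))}{\operatorname{sn}u_p},\qquad X(x)=\varepsilon_p\langle\sigma_*\sigma_{b(x)}\,\mu_{D(x)}\rangle,\qquad \Phi(x)=F(x)X(x).$$
Both $F$ and $X$ change sign under $p\mapsto p+2n$, so the *flow* $\Phi(x)$ does not depend on which index is used for $d_p$.

**Lemma 2.** *At every crossing, the sum of $\Phi$ over the incoming segments equals its sum over the outgoing segments.*

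*Proof.* Label the ends at the crossing $e$ as in (1). On the half-track from $e$ to $d_{p_j}$, let $x_j$ be the first segment and $H_j$ the set of crossings other than $e$. The four half-tracks meet only at $e$. The local picture is as follows, with $b,b'$ black and $w,w'$ white.

```
              x3
         w'   ^    b'
              |
    x4 -----> e <----- x2
              |
         b    v    w
              x1
```

Put $u=u_{p_1}$ and $u'=u_{p_2}$, so that $u-u'=\theta_e$, and take $A,A',C,C'$ as in Section 2. For a function $g$ of the spins, write $[g]=\varepsilon_{p_1}\langle\sigma_*\mu_{H_1}g\rangle$. Put $\lambda=\kappa E(b)/(\operatorname{sn}u\operatorname{sn}u')$. We claim the following values.

| $x$ | direction | $p$ | $D(x)$ | $b(x),\,w(x)$ | $F(x)$ | $X(x)$ |
|---|---|---|---|---|---|---|
| $x_1$ | out | $p_3$ | $H_3\cup\{e\}$ | $b,\ w$ | $-\lambda A'$ | $[\sigma_b]$ |
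| $x_2$ | in | $p_2$ | $H_2$ | $b',\ w$ | $\lambda C$ | $[\sigma_{b'}]$ |
| $x_3$ | out | $p_1$ | $H_1\cup\{e\}$ | $b',\ w'$ | $\lambda C'$ | $[\sigma_{b'}\mu_e]$ |
| $x_4$ | in | $p_4$ | $H_4$ | $b,\ w'$ | $-\lambda A$ | $[\sigma_b\mu_e]$ |

All but the last two columns are read off the picture.

For the $F$ column, (5) gives $E(w)=\lambda\operatorname{cn}u\operatorname{sn}u'$ and $E(w')=\lambda\operatorname{sn}u\operatorname{cn}u'$. Divide by $\operatorname{sn}u_p$, using (2) for $u_{p_3}=u-\pi/2$ and $u_{p_4}=u'-\pi/2$.

For the $X$ column, the entry for $x_3$ is the definition. For the segment with $p=p_j$, $j=2,3,4$, apply (4) to the path from $d_{p_1}$ to $d_{p_j}$ formed by the two half-tracks at $e$.

- If $j=2$, then $U$ contains neither $b$ nor $b'$, so $\partial U=H_1\cup H_2$.
- If $j=3$ or $4$, then $U$ contains $b'$ but not $b$, so $\partial U=H_1\cup H_j\cup\{e\}$.

This gives the other three entries. Outflow minus inflow is therefore
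$$\lambda\,\big[(A\sigma_b+C'\sigma_{b'})\mu_e-A'\sigma_b-C\sigma_{b'}\big],$$
which vanishes by (3). ∎

**Lemma 3.** *For $r\in[2n]$, the segment $z_r$ at $d_r$ starts at $d_r$ if $r$ is odd and ends there if $r$ is even. Moreover,*
$$\Phi(z_r)=(-1)^{\lfloor r/2\rfloor}\,\varepsilon_r\,m_{i,\lceil r/2\rceil}\,\gamma_r(t).$$

*Proof.* The orientation follows from the colouring of the faces $f_r$.

For $0\le r\le2n$, let $P_r$ be the product over all tracks of $\operatorname{sn}u_j$, where $j$ is the least integer greater than $r$ that indexes an end of the track. For $r\in[2n]$, the tracks not ending at $d_r$ contribute the elements of $J_r$, with those smaller than $r$ shifted by $2n$. These shifts produce the sign in the definition of $\gamma_r$. Hence
$$\frac{\gamma_r}{\Pi_r}=\frac{P_{r-1}}{\operatorname{sn}u_r}=\frac{P_r}{\operatorname{sn}u_{\bar r}}. \tag{6}$$

The face $f_0$ lies to the left of every $T_a$ with $a\in I$, so $E(f_0)=P_0$. The step from $f_{r-1}$ to $f_r$ crosses $T_r$ from left to right. By (5), (6) and (2), it multiplies the ratio $E/P$ by $\kappa\operatorname{cn}u_r/\operatorname{sn}u_{\bar r}=-\kappa\operatorname{dn}u_r$. Thus
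$$E(f_r)=P_r\prod_{j=1}^r(-\kappa\operatorname{dn}u_j). \tag{7}$$
For even $r$, the right side equals $(-1)^{r/2}\,\Pi_rP_r$, where $\Pi_0=1$.

Suppose $r$ is odd. Then $w(z_r)=f_{r-1}$, $D(z_r)=\varnothing$, and we take $p=r$. Since $\Pi_r=\Pi_{r-1}$, (6) and (7) give $F(z_r)=(-1)^{(r-1)/2}\gamma_r$. By definition, $X(z_r)=\varepsilon_rm_{i,(r+1)/2}$.

Suppose $r$ is even. Then $w(z_r)=f_r$, and we take $p=\bar r$, so $F(z_r)=(-1)^{r/2}\gamma_r$. The set $D(z_r)$ consists of all crossings on $T_r$, and $b(z_r)=f_{r-1}$ lies to the left of $T_r$. Applying (4) to the path $T_r$ gives $X(z_r)=\varepsilon_rm_{i,r/2}$. ∎

## 4. Proof of Theorem 1

**The inclusion.** For $y\in\mathbb R^{2n}$, define
$$L_i(y)=\sum_{j=1}^n(-1)^jm_{ij}\,(\varepsilon_{2j-1}y_{2j-1}+\varepsilon_{2j}y_{2j}),$$
where the signs $\varepsilon$ are those attached to $i$. By Lemma 3, $L_i(\gamma(t))$ equals $\sum_r(-1)^r\Phi(z_r)$, the net flow out of the disc. Summing Lemma 2 over all crossings shows that this is zero. By continuity, $L_i(\gamma(t))=0$ for every real $t$.

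It remains to check that
$$L_1(y)=\dots=L_n(y)=0\quad\Longrightarrow\quad y\in\phi(M). \tag{8}$$
For $r\in[2n]$, we have $\varepsilon_r=-1$ if $r<2i$ and $\varepsilon_r=1$ otherwise. So $L_i(y)=0$ reads
$$y_{2i-1}-y_{2i}=\sum_{j\ne i}\tilde m_{j,2i-1}\,(y_{2j-1}+y_{2j}).$$
Let $y'$ be the combination of the rows of $\tilde M$ with coefficients $\frac12(y_{2j-1}+y_{2j})$. The definition of $\tilde M$ gives $y'_{2i-1}+y'_{2i}=y_{2i-1}+y_{2i}$. The last display gives $y'_{2i-1}-y'_{2i}=y_{2i-1}-y_{2i}$. Hence $y=y'$, which proves (8).

**The dimension.** Suppose the region is non-alternating. Since $\dim\phi(M)\le n$, it suffices to show that the $n$ functions $\gamma_a$, $a\in I$, are linearly independent. We compare orders of vanishing, in a variant of the triangularity arguments of [G1, PM].

Fix $a\in I$. The order of $\gamma_p$ at $t=\alpha_a$ is the size of
$$Z_p=\{j\in J_p:v_j=v_a\}.$$
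Let $j\in Z_a$. Since $v_j=v_a$, the definition of a region shows that $T_j$ and $T_a$ do not cross. Their ends therefore occur in the cyclic order $(a,j,\tau(j),\tau(a))$ or $(a,\tau(a),j,\tau(j))$. The second order would make the region alternating. Thus $a<j<\tau(j)<\tau(a)$.

It follows that, for $1\le p<a$, the set $Z_p$ contains $Z_a$. It also contains $a$, which is not in $Z_a$. So every $\gamma_p$ with $p<a$ vanishes at $\alpha_a$ to higher order than $\gamma_a$ does. Hence no $\gamma_a$ with $a\in I$ is a linear combination of earlier coordinates, and these $n$ functions are independent. ∎

## 5. Alternating regions and Z-invariance

The same flow gives the companion result for arbitrary regions, due to [G1] for $k=0$ and to [PM, §3.2] in general.

For $a\in I$, let $\nu_a=|\{j\in J_a:v_j=v_a\}|$, the order of $\gamma_a$ at $\alpha_a$. Let $\gamma^a(t)$ be $\gamma(t)$ with the coordinates outside $\{a,\dots,\tau(a)\}$ replaced by zero. Let $y^a$ be the $\nu_a$-th derivative of $\gamma^a$ at $t=\alpha_a$.

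**Theorem 4.** *For every region and every arrangement, the vectors $y^a$, $a\in I$, form a basis of $\phi(M)$.*

*Proof.* The first nonzero coordinate of $y^a$ is the $a$-th, so these $n$ vectors are independent. By (8), it suffices to show that $L_i(y^a)=0$ for every $i$.

Sum Lemma 2 over the crossings on $T_a$ or to its right. By Lemma 3, this gives
$$L_i(\gamma^a(t))=\sum_x\pm\Phi(x),$$
where $x$ runs over the segments to the left of $T_a$ that have an end on $T_a$.

If $T_p$ crosses $T_a$, then neither $\operatorname{sn}u_p$ nor $\operatorname{cn}u_p$ vanishes at $t=\alpha_a$. So by (5), the order of $E(f)$ at $\alpha_a$ is the same for all faces $f$ bordering $T_a$ on the left. One of these faces is $f_{a-1}$, for which the order is $\nu_a+1$ by (6) and (7).

For each $x$ in the sum, $w(x)$ is such a face, the denominator of $F(x)$ is nonzero at $\alpha_a$, and $X(x)$ does not depend on $t$. Therefore
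$$L_i(\gamma^a(t))=O\big(|t-\alpha_a|^{\nu_a+1}\big)\qquad(t\to\alpha_a).$$
The left side is analytic in $t$, so its $\nu_a$-th derivative at $\alpha_a$ vanishes. That derivative is $L_i(y^a)$. ∎

The space $\phi(M)$ determines $M$: the $i$-th row of $\tilde M$ is the only vector $y\in\phi(M)$ with $y_{2j-1}+y_{2j}=2\delta_{ij}$ for all $j$. The vectors $y^a$ depend only on the region. Hence $M$ does not depend on the arrangement, which recovers Baxter's Z-invariance of the boundary correlations. For a related derivation of the star–triangle relation from discrete holomorphicity at criticality, see [AB].
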